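\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,amsfonts}
\usepackage{hyperref}

\begin{document}

\title{\Large\bf Rational and quantum canonical representations of the Snyder--de Sitter algebra, regular in both parameters}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The Snyder--de Sitter algebra deforms the Heisenberg algebra by a curvature parameter $\alpha$ and a noncommutativity parameter $\beta$. The exact operator realizations in the literature contain $1/\alpha$ or $1/\beta$, and the regular representation found recently by Kupriyanov and de Lima is classical and transcendental. We construct a regular representation that is rational. It is Snyder's original realization at $\alpha=0$ and the Beltrami realization of de Sitter space at $\beta=0$. We quantize it exactly by Hermitian second-order differential operators with rational coefficients. Order two is minimal, and at this order the classical representation is unique up to a change of spacetime coordinates. The rational chart is local. We show that this is unavoidable by proving a sharp exponential lower bound on the growth of regular global charts. We also quantize the global chart of Kupriyanov and de Lima, and extend it to the generalized models of Triply Special Relativity. As an application, we obtain a star product and a gauge algebra on Snyder--de Sitter phase space to all orders in $\hbar$.
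\end{abstract}

\section{Introduction}

Snyder's model \cite{Snyder} shows that spacetime coordinates can fail to commute while Lorentz symmetry stays intact. Its extension to nonzero cosmological constant is known as Triply Special Relativity \cite{KGS}, or the Snyder--de Sitter (SdS) model. In the form used in \cite{Mignemi,MM1}, the commutation relations are
\begin{eqnarray}
&&[\hat x_\mu,\hat x_\nu]=i\hbar\,\beta^2\hat M_{\mu\nu}\,,\qquad
[\hat p_\mu,\hat p_\nu]=i\hbar\,\alpha^2\hat M_{\mu\nu}\,,\label{Q1}\\
&&[\hat x_\mu,\hat p_\nu]=i\hbar\big(\eta_{\mu\nu}+\hat W_\mu\hat W_\nu-\alpha\beta\,\hat M_{\mu\nu}\big)\,,\qquad
\hat W_\mu=\alpha\,\hat x_\mu+\beta\,\hat p_\mu\,,\label{Q2}
\end{eqnarray}
where
\begin{equation}\label{Q3}
\hat M_{\mu\nu}=\hat x_\mu\circ\hat p_\nu-\hat x_\nu\circ\hat p_\mu\,,\qquad
A\circ B:=\tfrac12(AB+BA)\,.
\end{equation}
The operators $\hat M_{\mu\nu}$ generate the Lorentz algebra, under which $\hat x_\mu$ and $\hat p_\mu$ are vectors. The parameters $\alpha$ and $\beta$ are real, and $\eta={\rm diag}(-1,1,\dots,1)$ in $d\ge2$ dimensions. Setting $\alpha=0$ gives the Snyder algebra, and setting $\beta=0$ gives the phase space of a particle in de Sitter spacetime. The classical algebra is
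\begin{eqnarray}
&&\{x_\mu,x_\nu\}=\beta^2M_{\mu\nu}\,,\qquad \{p_\mu,p_\nu\}=\alpha^2M_{\mu\nu}\,,\nonumber\\
&&\{x_\mu,p_\nu\}=\eta_{\mu\nu}+W_\mu W_\nu-\alpha\beta\,M_{\mu\nu}\,,\label{P}
\end{eqnarray}
with $M_{\mu\nu}=x_\mu p_\nu-x_\nu p_\mu$. We write $\lambda=W^2$.

We want to express $X=(x,p)$ through canonical variables $Y=(y,\xi)$,
\begin{equation}\label{can}
[\hat y_\mu,\hat y_\nu]=[\hat\xi_\mu,\hat\xi_\nu]=0\,,\qquad [\hat y_\mu,\hat\xi_\nu]=i\hbar\,\eta_{\mu\nu}\,,
\end{equation}
so that (\ref{Q1})--(\ref{Q3}) hold exactly. The expressions should be closed, Hermitian and analytic in $(\alpha,\beta)$, with $X=Y$ at $\alpha=\beta=0$.

Exact operator realizations were derived from the Snyder algebra in \cite{Mignemi,MS,MM1}, and for a family of generalized models in \cite{MM2,BMM}. They contain $\alpha/\beta$ or $\beta/\alpha$, as do the classical solutions of \cite{KL1}. Regular expressions were obtained at leading order in \cite{BKR}, and for the quantum algebra through fourth order in \cite{MM1,MM2}. The closest work to ours is that of Kupriyanov and de Lima \cite{KL2}, who found a regular representation of the Poisson algebra (\ref{P}) to all orders. Its coefficients involve square roots and the exponential of $(\alpha y+\beta\xi)^2$. Its flat and commutative limits differ from the standard realizations by transcendental point transformations. That paper does not treat the quantum algebra, and it leaves open whether a simpler representation exists. To our knowledge, no exact regular realization of (\ref{Q1})--(\ref{Q3}) has been given.

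Here we solve the quantum problem and determine how simple a regular representation can be. In Sec.~2 we turn regularity into a geometric condition. In Sec.~3 we solve this condition by the rational representation (\ref{main}), and in Sec.~4 we invert it. Sec.~5 contains our main result, the exact operator realization (\ref{mainQ}). In Sec.~6 we quantize the global chart of \cite{KL2} and extend it to the generalized models. In Sec.~7 we prove that the order of (\ref{mainQ}) is minimal, that (\ref{main}) is unique at this order, and that no regular global chart is algebraic. Sec.~8 applies the results to gauge transformations.

\section{Action principle and regularity}

We start from the singular representation of \cite{Mignemi,MS,MM1}. Let $\beta\neq0$ and consider the action
\begin{equation}\label{action}
S=\int d\tau\left[\beta^{-1}\,W\cdot\dot Q-H\right].
\end{equation}
Its only nonzero brackets are $\{Q_\mu,W_\nu\}=\beta\,\eta_{\mu\nu}$. Define
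\begin{equation}\label{sing}
x_\mu=Q_\mu+(Q\cdot W)\,W_\mu\,,\qquad p_\mu=\beta^{-1}(W_\mu-\alpha\,x_\mu)\,.
\end{equation}
Then $M_{\mu\nu}=\beta^{-1}(Q_\mu W_\nu-Q_\nu W_\mu)$, and
\begin{equation}\label{xW}
\{x_\mu,x_\nu\}=\beta^2M_{\mu\nu}\,,\quad
\{x_\mu,W_\nu\}=\beta\,(\eta_{\mu\nu}+W_\mu W_\nu)\,,\quad \{W_\mu,W_\nu\}=0\,.
\end{equation}
These relations are equivalent to (\ref{P}). Where $1+\lambda\ne0$, the map (\ref{sing}) has the inverse
\begin{equation}\label{Qx}
Q_\mu=x_\mu-\frac{x\cdot W}{1+\lambda}\,W_\mu\,.
\end{equation}
Hence $(Q,W/\beta)$ are Darboux coordinates for (\ref{P}).

We now say precisely what regularity means. The parameter $\alpha$ is an inverse length and $\beta$ is an inverse momentum. A classical representation that involves no further dimensionful constant therefore has the form
\begin{equation}\label{hom}
\alpha\,x=F(\alpha y,\beta\xi)\,,\qquad \beta\,p=G(\alpha y,\beta\xi)\,,
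\end{equation}
where $F$ and $G$ do not depend on $\alpha$ and $\beta$. We call a representation of (\ref{P}) \emph{regular} if it has this form, if $F$ and $G$ are real-analytic near the origin and $O(1,d-1)$-covariant, and if $X\to Y$ as $(\alpha,\beta)\to(0,0)$. The representation of \cite{KL2} is regular in this sense.

Suppose that $F(0,\cdot)$ does not vanish identically. Then there are a vector $\xi$ and a sequence $\beta_n\to0$ with $F(0,\beta_n\xi)\neq0$. If $\alpha_n\to0$ fast enough, $x(0,\xi)=F(0,\beta_n\xi)/\alpha_n$ is unbounded. The same argument applies to $G(\cdot,0)$. Regularity thus requires
\begin{equation}\label{planes}
y=0\ \Rightarrow\ x=0\,,\qquad\qquad \xi=0\ \Rightarrow\ p=0\,.
\end{equation}
Conversely, if (\ref{planes}) holds, the divisions by $\alpha$ and $\beta$ in (\ref{hom}) can be carried out, and $X$ is jointly analytic in $(\alpha,\beta)$. Its value at $\alpha=\beta=0$ is $Y$ exactly when $(F,G)$ is tangent to the identity at the origin.

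The task is therefore to find Darboux coordinates in which the two Lagrangian surfaces $x=0$ and $p=0$ are coordinate planes. By (\ref{Qx}), these surfaces are
\begin{equation}\label{surf}
Q=0\qquad\mbox{and}\qquad \alpha\,Q=\frac{W}{1+W^2}\,.
\end{equation}

\section{Change of variables}

The second surface in (\ref{surf}) has the rational parametrization $W=\alpha y$, $Q=y/(1+\alpha^2y^2)$. We take its parameter $y$ as the new position variable, and measure the new momentum from this surface. Put
\begin{equation}\label{not}
\sigma=\alpha^2y^2\,,\qquad \rho=\frac{1+\sigma}{1-\sigma}\,,\qquad z=y\cdot\xi\,,
\end{equation}
and define
\begin{equation}\label{QW}
Q_\mu=\frac{y_\mu}{1+\sigma}\,,\qquad W_\mu=\alpha\,y_\mu+\beta\,s_\mu\,,
\end{equation}
where $s$ is fixed by $s\cdot dQ=\xi\cdot dy$. We have
\begin{equation}\label{jac}
\frac{\partial Q_\mu}{\partial y^\nu}=\frac{\eta_{\mu\nu}}{1+\sigma}-\frac{2\alpha^2y_\mu y_\nu}{(1+\sigma)^2}\,,
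\end{equation}
and the inverse of this matrix is $(1+\sigma)\eta_{\mu\nu}+2\alpha^2\rho\,y_\mu y_\nu$. Therefore
\begin{equation}\label{s}
s_\mu=(1+\sigma)\,\xi_\mu+2\alpha^2\rho\,z\,y_\mu\,,\qquad n:=Q\cdot s=\rho\,z\,.
\end{equation}
The kinetic term of (\ref{action}) becomes
\begin{equation}\label{total}
\beta^{-1}\,W\cdot dQ=\xi\cdot dy+\frac{\alpha}{2\beta}\,\frac{1-\sigma}{(1+\sigma)^2}\,d(y^2)\,.
\end{equation}
The last term is a total derivative, so $(y,\xi)$ are canonical variables. This term carries the pole in $\beta$, and its primitive contains a logarithm. Neither enters the transformation.

It remains to insert (\ref{QW}) into (\ref{sing}). Since
\begin{equation}\label{QdotW}
Q\cdot W=\frac{\alpha y^2}{1+\sigma}+\beta\,n\,,
\end{equation}
the terms in $x$ that do not contain $\beta$ add up to $y$, and
\begin{equation}\label{xint}
x_\mu=y_\mu+\alpha\beta\left(\frac{y^2s_\mu}{1+\sigma}+n\,y_\mu\right)+\beta^2\,n\,s_\mu\,.
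\end{equation}
Introduce the vectors
\begin{equation}\label{UK}
U_\mu=y^2\xi_\mu+(2\rho-1)\,z\,y_\mu\,,\qquad K_\mu=\xi_\mu+\alpha^2z\,y_\mu\,.
\end{equation}
Because $2\sigma\rho/(1+\sigma)=\rho-1$, the expression in parentheses in (\ref{xint}) equals $U_\mu$. Moreover, $s=K+\alpha^2U$. The factor $\beta^{-1}$ in $p$ now cancels, and we obtain
\begin{equation}\label{main}
\boxed{\;x_\mu=y_\mu+\alpha\beta\,U_\mu+\beta^2\,n\,s_\mu\,,\qquad p_\mu=K_\mu-\alpha\beta\,n\,s_\mu\,.\;}
\end{equation}
The Lorentz generators are $M_{\mu\nu}=Q_\mu s_\nu-Q_\nu s_\mu=y_\mu\xi_\nu-y_\nu\xi_\mu$.

The derivation assumed $\beta\ne0$ and $\sigma\ne\pm1$. The only denominator in (\ref{main}) is a power of $1-\sigma$, so by continuity the brackets (\ref{P}) hold for all $\alpha$ and $\beta$ wherever $\sigma\ne1$. Thus (\ref{main}) is a regular representation of the SdS algebra. It is rational in $y$ and $\alpha$, and polynomial of degree two in $\xi$ and in $\beta$. Its limits are
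\begin{equation}\label{limits}
\begin{array}{lll}
\alpha=0:\quad & x_\mu=y_\mu+\beta^2(y\cdot\xi)\,\xi_\mu\,,\quad & p_\mu=\xi_\mu\,,\\[1mm]
\beta=0:\quad & x_\mu=y_\mu\,, & p_\mu=\xi_\mu+\alpha^2(y\cdot\xi)\,y_\mu\,.
\end{array}
\end{equation}
The first line is Snyder's realization. The second gives the de Sitter translations in Beltrami coordinates.

\section{Inverse transformation}

Given $(x,p)$, Eq.~(\ref{Qx}) determines $Q$. By (\ref{QW}), $\alpha^2Q^2=\sigma/(1+\sigma)^2$, which increases from $-\infty$ to $1/4$ on the interval $-1<\sigma<1$. Solving for $1+\sigma$ on this interval gives
\begin{equation}\label{invy}
y_\mu=\frac{2\,Q_\mu}{1+\sqrt{1-4\alpha^2Q^2}}\,.
\end{equation}
For $\beta\neq0$, the momentum then follows from $s=(W-\alpha y)/\beta$ and (\ref{jac}). In this case (\ref{main}) is a diffeomorphism
\begin{equation}\label{dom}
\{\,|\sigma|<1,\ 1+\lambda\ne0\,\}\ \longrightarrow\ \{\,4\alpha^2Q^2<1,\ 1+\lambda\neq0\,\}\,.
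\end{equation}

To write $\xi$ without dividing by $\beta$, we use $(1+\sigma)x=y+(y\cdot W)W$. This gives
\[
(1+\sigma)\,p_\mu=s_\mu-\alpha\,(y\cdot s)\,W_\mu\,,\qquad (1+\sigma)\,y\cdot p=(y\cdot s)\,(1-\alpha\,y\cdot W)\,.
\]
Applying (\ref{jac}) to $s$, we find, wherever $\alpha\,y\cdot W\neq1$,
\begin{equation}\label{invxi}
\xi_\mu=p_\mu+\frac{\alpha\,(y\cdot p)}{1-\alpha\,y\cdot W}\,\big(W_\mu-2\alpha\,Q_\mu\big)\,.
\end{equation}
Both (\ref{invy}) and (\ref{invxi}) are algebraic and analytic at $\alpha=\beta=0$.

The chart is local: the condition $|y^2|<\alpha^{-2}$ restricts it to the scale of the de Sitter radius. Any bounded region of canonical phase space lies inside it when $\alpha$ and $\beta$ are small enough.

\section{Operator representation}

We work with smooth functions of $y$ that have compact support in $|\sigma|<1$, with the scalar product of $L^2(d^dy)$. Throughout the paper, Hermitian means symmetric on such a space of test functions. We do not discuss self-adjoint extensions.

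To a real function $A=A_0(y)+A^\nu(y)\,\xi_\nu$ of degree at most one in $\xi$, we assign the Hermitian operator
\begin{equation}\label{op}
\hat A=A_0-i\hbar\left(A^\nu\partial_\nu+\tfrac12\,\partial_\nu A^\nu\right).
\end{equation}
This is the standard action on half-densities. For two such functions $A,B$ and any function $f(y)$, it satisfies
\begin{equation}\label{rules}
[\hat A,\hat B]=i\hbar\,\widehat{\{A,B\}}\,,\qquad f\circ\hat A=\widehat{fA}\,.
\end{equation}
The functions $Q_\mu$, $W_\mu$, $N:=Q\cdot W$, $s_\mu$, $n$, $U_\mu$ and $K_\mu$ of Sec.~3 all have degree at most one in $\xi$. Their commutators therefore receive no quantum corrections. With $\epsilon=i\hbar\beta$,
\begin{eqnarray}
&&[\hat Q_\mu,\hat Q_\nu]=[\hat W_\mu,\hat W_\nu]=0\,,\qquad [\hat Q_\mu,\hat W_\nu]=\epsilon\,\eta_{\mu\nu}\,,\nonumber\\
&&[\hat N,\hat W_\mu]=\epsilon\,\hat W_\mu\,,\qquad [\hat Q_\mu,\hat N]=\epsilon\,\hat Q_\mu\,.\label{basic}
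\end{eqnarray}
Let $\hat M_{\mu\nu}=y_\mu\hat\xi_\nu-y_\nu\hat\xi_\mu$. By (\ref{rules}),
\begin{equation}\label{MQW}
\beta\,\hat M_{\mu\nu}=\hat Q_\mu\circ\hat W_\nu-\hat Q_\nu\circ\hat W_\mu=\hat W_\nu\hat Q_\mu-\hat W_\mu\hat Q_\nu\,.
\end{equation}

For $\beta\ne0$, we order (\ref{sing}) as in \cite{MM1}:
\begin{equation}\label{xhat}
\hat x_\mu=\hat Q_\mu+\hat N\circ\hat W_\mu=\hat Q_\mu+\hat W_\mu\big(\hat N+\tfrac\epsilon2\big)\,,\qquad
\hat p_\mu=\beta^{-1}(\hat W_\mu-\alpha\,\hat x_\mu)\,.
\end{equation}
We check the algebra directly. The product
\[
\hat W_\mu\big(\hat N+\tfrac\epsilon2\big)\hat W_\nu\big(\hat N+\tfrac\epsilon2\big)=\hat W_\mu\hat W_\nu\big(\hat N+\tfrac{3\epsilon}2\big)\big(\hat N+\tfrac\epsilon2\big)
\]
is symmetric in $\mu$ and $\nu$, while
\[
\big[\hat Q_\mu,\hat W_\nu\big(\hat N+\tfrac\epsilon2\big)\big]=\epsilon\,\eta_{\mu\nu}\big(\hat N+\tfrac\epsilon2\big)+\epsilon\,\hat W_\nu\hat Q_\mu\,.
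\]
Together with (\ref{basic}) and (\ref{MQW}), these give
\begin{equation}\label{xWQ}
[\hat x_\mu,\hat x_\nu]=i\hbar\beta^2\hat M_{\mu\nu}\,,\qquad
[\hat x_\mu,\hat W_\nu]=i\hbar\beta\,(\eta_{\mu\nu}+\hat W_\mu\hat W_\nu)\,.
\end{equation}
The definition of $\hat p$ turns (\ref{xWQ}) into (\ref{Q1}) and (\ref{Q2}). In the bracket of two momenta, the mixed terms cancel because $[\hat x_\mu,\hat W_\nu]$ is symmetric.

To verify (\ref{Q3}), note that $\hat x_\mu\circ\hat x_\nu$ is symmetric, and so is $(\hat N\circ\hat W_\mu)\circ\hat W_\nu=\hat W_\mu\hat W_\nu(\hat N+\epsilon)$. Hence
\[
\hat x_\mu\circ\hat p_\nu-\hat x_\nu\circ\hat p_\mu=\beta^{-1}\big(\hat Q_\mu\circ\hat W_\nu-\hat Q_\nu\circ\hat W_\mu\big)=\hat M_{\mu\nu}\,.
\]
The commutators involving $\hat M_{\mu\nu}$ are the standard ones, since every ingredient is Lorentz covariant.

We now show that the pole in $\beta$ also cancels for the operators. Insert (\ref{QW}) and (\ref{QdotW}) into $\hat N\circ\hat W_\mu$. In three of the four resulting terms, one factor is a function of $y$ alone. By the second rule in (\ref{rules}), these terms combine exactly as in (\ref{xint}). The fourth term is $\beta^2\,\hat n\circ\hat s_\mu$. Using $\hat s=\hat K+\alpha^2\hat U$, we arrive at
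\begin{equation}\label{mainQ}
\boxed{\;\hat x_\mu=y_\mu+\alpha\beta\,\hat U_\mu+\beta^2\,\hat n\circ\hat s_\mu\,,\qquad
\hat p_\mu=\hat K_\mu-\alpha\beta\,\hat n\circ\hat s_\mu\,.\;}
\end{equation}
The four first-order operators on the right are written out in the Appendix. The identities (\ref{Q1})--(\ref{Q3}) for (\ref{mainQ}) are polynomial in $\beta$, so they hold at $\beta=0$ as well.

This proves our main result. \emph{The operators (\ref{mainQ}) are Hermitian differential operators of order at most two, and they satisfy (\ref{Q1})--(\ref{Q3}) exactly for all real $\alpha$ and $\beta$. Their coefficients are polynomial in $\beta$ and $\hbar$, and rational in $y$ and $\alpha$ with denominators that are powers of $1-\alpha^2y^2$.} At $\alpha=0$ they are the Hermitian Snyder operators $\hat x_\mu=y_\mu+\beta^2\hat z\circ\hat\xi_\mu$ and $\hat p_\mu=\hat\xi_\mu$. At $\beta=0$ they are $\hat x_\mu=y_\mu$ and the de Sitter translations $\hat p_\mu=\hat K_\mu$.

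\section{Global representation and generalized models}

There is a second way to straighten the surfaces (\ref{surf}). It uses a point transformation of $W$ instead of $Q$, and it works equally well for the generalized models of \cite{MM2,BMM}. In those models, (\ref{Q1}) is kept, while (\ref{Q2}) and (\ref{Q3}) are replaced by
\begin{equation}\label{gen}
[\hat x_\mu,\hat p_\nu]=i\hbar\big(T_{\mu\nu}(\hat W)-\alpha\beta\hat M_{\mu\nu}\big)\,,\qquad
\hat x_\mu\circ\hat p_\nu-\hat x_\nu\circ\hat p_\mu=\varphi_1(\hat W^2)\,\hat M_{\mu\nu}\,.
\end{equation}
Here $T_{\mu\nu}(W)=\varphi_1(\lambda)\,\eta_{\mu\nu}+\varphi_2(\lambda)\,W_\mu W_\nu$. We take $\varphi_1$ and $\varphi_2$ to be real-analytic near zero, with
\begin{equation}\label{constraint}
\varphi_1(0)=1\,,\qquad \varphi_1\varphi_2-2\,\varphi_1'\,\theta=1\,,\qquad \theta(\lambda):=\varphi_1+\lambda\,\varphi_2\,.
\end{equation}
The SdS algebra is the case $\varphi_1=\varphi_2=1$.

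The analogue of (\ref{sing}) is $x_\mu=T_{\mu\nu}(W)Q^\nu$, $p=\beta^{-1}(W-\alpha x)$ \cite{BM,MM2}. Indeed, this gives $\{x_\mu,W_\nu\}=\beta\,T_{\mu\nu}$ and
\[
\{x_\mu,x_\nu\}=\beta\,(\varphi_1\varphi_2-2\varphi_1'\theta)\,(Q_\mu W_\nu-Q_\nu W_\mu)\,.
\]
With (\ref{constraint}) and $M_{\mu\nu}=\beta^{-1}(Q_\mu W_\nu-Q_\nu W_\mu)$, these imply the classical forms of (\ref{Q1}) and (\ref{gen}).

Put $w=\alpha y+\beta\xi$ and $\ell=w^2$. Define $\Lambda(\ell)$ and $\chi(\ell)$ by
\begin{equation}\label{ode}
\Lambda'=\theta(\Lambda)\,,\qquad \Lambda(0)=0\,,\qquad \chi=\sqrt{\Lambda/\ell}\,.
\end{equation}
We work on an interval around $\ell=0$ on which $\chi$ and $\theta(\Lambda)$ are positive. The inverse function of $\Lambda$ appeared in \cite{MM2}, in a singular similarity transformation relating $\hat x$ to $\hat p$.

Since $\{y_\mu,w_\nu\}=\beta\,\eta_{\mu\nu}$, the point transformation
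\[
W=\chi\,w\,,\qquad Q=J^{-1}y\,,\qquad J_{\mu\nu}=\frac{\partial W_\mu}{\partial w^\nu}=\chi\,\eta_{\mu\nu}+2\chi'\,w_\mu w_\nu\,,
\]
produces the brackets of (\ref{action}). It also gives $\lambda=\Lambda(\ell)$ and $M_{\mu\nu}=y_\mu\xi_\nu-y_\nu\xi_\mu$. Let
\begin{equation}\label{ab}
a=\frac{\varphi_1(\Lambda)}{\chi}\,,\qquad b=\frac{\chi-a}{\ell}\,.
\end{equation}
Both functions are analytic at $\ell=0$, and $a(0)=1$. By (\ref{ode}), $\chi+2\ell\chi'=\theta/\chi$, and therefore
\[
(a\,\eta+b\,ww)\,J=a\chi\,\eta+\frac{\theta-a\chi}{\ell}\,ww=\varphi_1\,\eta+\varphi_2\,\chi^2\,ww=T(W)\,.
\]
It follows that $x=TJ^{-1}y=(a\,\eta+b\,ww)\,y$. Using $a+\ell b=\chi$ to compute $p$, we get the regular representation
\begin{equation}\label{global}
x_\mu=a\,y_\mu+b\,(y\cdot w)\,w_\mu\,,\qquad p_\mu=a\,\xi_\mu+b\,(\xi\cdot w)\,w_\mu\,.
\end{equation}

For the SdS algebra, $\Lambda=e^\ell-1$ and $a=1/\chi$. In this case (\ref{global}) is the representation of \cite{KL2} in a shorter form: in the notation of that paper, $\ell=\bar\lambda$, $b=D$ and $a=C-\ell D/2$. It is a diffeomorphism of $\mathbb R^{2d}$ onto the region $1+\lambda>0$. Indeed, for $\beta\neq0$, the map $w\mapsto W$ has the inverse $w=W\sqrt{\ln(1+\lambda)/\lambda}$, and at fixed $w$ the map $y\mapsto x$ is linear with determinant $a^{d-1}\chi>0$. The case $\beta=0$ follows by exchanging the roles of $y$ and $\xi$.

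The form (\ref{global}) can be quantized at once. Regard $x$, $p$, $W$ and $M$ as Weyl symbols, multiplied by the Moyal product $\star$ \cite{Moyal} in the variables $(y,\xi)$. For $\beta\ne0$, the pair $(y,w/\beta)$ is related to $(y,\xi)$ by a linear canonical transformation, so the product has the same form in these variables. At fixed $w$, all four symbols have degree at most one in $y$. For $p$, this follows from $\beta p=\chi w-\alpha x$.

The term of order $\hbar^k$ in the Moyal product contains $k$ derivatives with respect to $y$, shared between the two factors. For our symbols it vanishes when $k\ge3$, and it is symmetric in the factors when $k=2$. This has two consequences:
\begin{itemize}
\item The star commutator of any two of the symbols is exactly $i\hbar$ times their Poisson bracket.
\item Functions of $w$ multiply one another pointwise. The symmetrized product of a function of $w$ with any of the symbols is also pointwise.
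\end{itemize}
The first fact gives the commutators, and the second identifies $T_{\mu\nu}(W)$ with the symbol of $T_{\mu\nu}(\hat W)$. The second fact also gives
\[
x_\mu\circ p_\nu-x_\nu\circ p_\mu=\beta^{-1}(x_\mu W_\nu-x_\nu W_\mu)=\varphi_1M_{\mu\nu}\,,
\]
where $\circ$ is now the symmetrized star product. All these identities extend to $\beta=0$ by continuity at each order in $\hbar$.

\emph{Thus, for every generalized model, the functions (\ref{global}) are the Weyl symbols of an exact, regular and Hermitian realization of (\ref{Q1}) and (\ref{gen}), with no corrections in $\hbar$.} For $(\alpha,\beta)\neq(0,0)$, the operators are first-order differential operators of the type (\ref{op}) in the representation where $\hat w$ is diagonal. For the SdS algebra they act on all of $C_c^\infty(\mathbb R^d)$.

\section{Optimality}

We return to the SdS algebra. The representation (\ref{main}) is rational but local, while (\ref{global}) is global but transcendental. We now show that each is the best possible of its kind. By (\ref{hom}), we may set $\alpha=\beta=1$.

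\subsection{Minimal order and uniqueness}

Consider a regular representation that is polynomial in $\xi$, and let $k$ be the degree of $W_\mu$ in $\xi$. Since $W=y+\xi+\dots$, we have $k\ge1$. In the relation $\{x_\mu,W_\mu\}=\eta_{\mu\mu}+W_\mu W_\mu$, with no summation, the right-hand side has degree $2k$. The left-hand side has degree at most $\deg x_\mu+k-1$. Therefore
\begin{equation}\label{deg}
\deg x_\mu\ge k+1\ge2\,.
\end{equation}
In particular, no realization by first-order differential operators in $y$ has a regular classical limit.

Suppose now that the degree is two. Then (\ref{deg}) forces $k=1$, so that
\[
W_\mu=f_\mu(y)+E_\mu{}^\nu(y)\,\xi_\nu\,,\qquad f(y)=y+\dots\,,\qquad E(0)=1\,.
\]
The part of $\{W_\mu,W_\nu\}=0$ that is linear in $\xi$ says that the vector fields $E_\mu=E_\mu{}^\nu\partial_\nu$ commute. Near the origin there are therefore coordinates $g_\mu(y)$ with $E_\nu(g_\mu)=\eta_{\mu\nu}$ and $g(0)=0$. The pair $(g,W)$ is canonical.

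The function $Q$ of (\ref{Qx}) has the same brackets with $W$ as $g$ does. Hence $Q-g$ is a function of $W$ alone. On the plane $y=0$, both $Q$ and $g$ vanish by (\ref{planes}), while $W$ covers a neighborhood of the origin. So $Q=g(y)$. On the plane $\xi=0$, condition (\ref{planes}) gives $x=W=f(y)$, and (\ref{Qx}) becomes
\begin{equation}\label{gf}
g=\frac{f}{1+f\cdot f}\,.
\end{equation}
Take $f$ as the new position variable and transform $\xi$ as a covector. Then $Q$ and $W$ are given exactly by (\ref{QW}) and (\ref{s}).

When the parameters are restored, the commutative limit of the original representation is $x=f(\alpha y)/\alpha$. \emph{Hence, near the origin, every regular representation of degree two in $\xi$ is obtained from (\ref{main}) by a point transformation of $y$. The condition $x=y$ at $\beta=0$ selects (\ref{main}) uniquely.}

No choice of $f$ makes such a representation polynomial. Taking the determinant of $E\,(\partial g/\partial y)=1$ and using (\ref{gf}), we find
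\[
(1-f\cdot f)\,\det E\,\det(\partial f/\partial y)=(1+f\cdot f)^{d+1}\,.
\]
If $f$ and $E$ were polynomial, this identity would hold for complex $y$. It fails at any point where $f\cdot f=1$, and such a point exists because $f\cdot f$ is not constant.

\subsection{Growth of global charts}

We call a regular representation \emph{global} if it is a real-analytic diffeomorphism of $\mathbb R^{2d}$ onto the region $1+\lambda>0$. The following argument applies to a regular representation that is either global, or polynomial and one-to-one on $\mathbb R^{2d}$.

Fix a vector $e$ with $e^2=1$, and let $R$ be the Lorentz transformation that equals $+1$ on $e$ and $-1$ on $e^\perp$. Its fixed points in phase space form the plane $\Pi=\{(y_1e,\xi_1e)\}$. By covariance, $\Pi$ is mapped into the corresponding plane $\{(x_1e,p_1e)\}$. In the global case it is mapped onto this plane, because a covariant bijection preserves the fixed set of $R$.

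The functions $x\cdot e$ and $p\cdot e$ are invariant under $R$, so their transverse derivatives vanish on $\Pi$. The last bracket in (\ref{P}) therefore reduces to
\begin{equation}\label{area}
dy_1\wedge d\xi_1=\frac{dx_1\wedge dp_1}{1+(x_1+p_1)^2}\,.
\end{equation}

By (\ref{planes}), each coordinate axis of $\Pi$ is mapped into the corresponding axis. In fact it is mapped onto that axis. In the global case its image is both open and closed in the axis, and in the polynomial case the restriction is an injective polynomial in one real variable.

By injectivity, the image of the quadrant $y_1,\xi_1>0$ misses both axes. This image is connected, and the map is tangent to the identity at the origin. Hence the image lies in the quadrant $x_1,p_1>0$.

Let $\Delta_r$ be the triangle $y_1,\xi_1\ge0$, $y_1+\xi_1\le r$, and let $\lambda_r$ be the maximum of $\lambda=(x_1+p_1)^2$ on $\Delta_r$. The image of $\Delta_r$ lies in the triangle $x_1,p_1\ge0$, $x_1+p_1\le\sqrt{\lambda_r}$. Integrating (\ref{area}) gives
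\[
\frac{r^2}{2}\le\int_0^{\sqrt{\lambda_r}}\frac{t\,dt}{1+t^2}=\frac12\ln(1+\lambda_r)\,,
\]
that is,
\begin{equation}\label{bound}
\lambda_r\ \ge\ e^{r^2}-1\qquad\mbox{for all } r>0\,.
\end{equation}
The chart of \cite{KL2} has $\lambda=e^{(y_1+\xi_1)^2}-1$ on $\Pi$, so it attains this bound for every $r$.

A continuous semialgebraic function on $\mathbb R^2$ grows at most polynomially \cite[Prop.~2.6.2]{BCR}. This is incompatible with (\ref{bound}). \emph{Hence no regular representation is both polynomial and one-to-one, and no global regular representation is semialgebraic.} In particular, a global regular chart cannot be given by rational functions or by radicals.

Two remarks delimit these statements. First, we have not excluded polynomial maps that fail to be one-to-one and have degree greater than two in $\xi$. Such maps would not be coordinate systems on $\mathbb R^{2d}$.

Second, the dimensional condition (\ref{hom}) matters. Adding a constant multiple of $W$ to $x$ in (\ref{sing}) preserves (\ref{xW}) \cite{Mignemi}. The choice $W=w$, $Q=\beta(\beta y-\alpha\xi)/(\alpha^2+\beta^2)$, with the multiple $\alpha/(\alpha^2+\beta^2)$, gives
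\[
x=y+\beta\,t\,w\,,\qquad p=\xi-\alpha\,t\,w\,,\qquad t=\frac{(\beta y-\alpha\xi)\cdot w}{\alpha^2+\beta^2}\,.
\]
This representation is cubic and tends to $Y$ as $(\alpha,\beta)\to(0,0)$. However, it needs an additional dimensionful constant to form $\alpha^2+\beta^2$, and it is not analytic at $\alpha=\beta=0$.

\section{Gauge algebra for Snyder--de Sitter space}

The Poisson gauge transformations of \cite{KL2} are built from the commuting vector fields
\[
D_{\cal M}=\frac{\partial}{\partial Y^{\cal M}}=\Gamma^{\cal N}_{\cal M}(X)\,\frac{\partial}{\partial X^{\cal N}}\,,\qquad {\cal M}=1,\dots,2d\,,
\]
of the chart (\ref{global}). Let $\Theta_0$ be the canonical Poisson tensor. Transporting the Moyal product by this chart gives the associative formal product
\begin{equation}\label{star}
f\star g=\sum_{k\ge0}\frac{(i\hbar/2)^k}{k!}\,\Theta_0^{{\cal M}_1{\cal N}_1}\cdots\Theta_0^{{\cal M}_k{\cal N}_k}\,
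\big(D_{{\cal M}_1}\cdots D_{{\cal M}_k}f\big)\big(D_{{\cal N}_1}\cdots D_{{\cal N}_k}g\big)\,.
\end{equation}
It is defined on the whole region $1+\lambda>0$, and it is regular in $\alpha$ and $\beta$. Any Darboux chart defines a product of this form. What Sec.~6 adds is that, for this chart, the coordinate functions $x_\mu$ and $p_\mu$ obey the quantum algebra (\ref{Q1})--(\ref{Q3}) exactly.

The vector fields $D_{\cal M}$ are derivations of (\ref{star}), so the usual construction of gauge theory on Moyal space \cite{Szabo} applies. With $\{f,g\}_\star=(f\star g-g\star f)/i\hbar$, put
\begin{equation}\label{gauge}
\delta_fA_{\cal M}=D_{\cal M}f+\{A_{\cal M},f\}_\star\,,\qquad
{\cal F}_{\cal MN}=D_{\cal M}A_{\cal N}-D_{\cal N}A_{\cal M}+\{A_{\cal M},A_{\cal N}\}_\star\,.
\end{equation}
The Leibniz rule and the Jacobi identity give
\[
[\delta_f,\delta_g]=\delta_{\{f,g\}_\star}\,,\qquad \delta_f{\cal F}_{\cal MN}=\{{\cal F}_{\cal MN},f\}_\star\,.
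\]
The Jacobian of $Q\mapsto x$ at fixed $W$ is $1+\lambda$, so $d^{2d}Y=d^dx\,d^dp/(1+\lambda)$. Integration with this measure is a trace for (\ref{star}) on compactly supported functions, and it can be used to form gauge-invariant actions.

As $\hbar\to0$, Eqs.~(\ref{gauge}) reduce to the gauge transformations and field strength of \cite{KL2}. They therefore quantize that gauge algebra to all orders while preserving the SdS commutation relations. The fields still depend on both $x$ and $p$. The reduction to electrodynamics on spacetime, raised in \cite{KL2}, is not addressed here.

\section*{Appendix}

Let $\rho'=d\rho/d\sigma=2/(1-\sigma)^2$. Applying (\ref{op}) to (\ref{s}) and (\ref{UK}) gives the operators that enter (\ref{mainQ}):
\begin{align*}
\hat K_\mu&=-i\hbar\Big[\partial_\mu+\alpha^2y_\mu\Big(y\cdot\partial+\frac{d+1}{2}\Big)\Big]\,,\\
\hat U_\mu&=-i\hbar\Big[y^2\partial_\mu+(2\rho-1)\,y_\mu\Big(y\cdot\partial+\frac{d+1}{2}\Big)+(1+2\sigma\rho')\,y_\mu\Big]\,,\\
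\hat s_\mu&=\hat K_\mu+\alpha^2\hat U_\mu\,,\\
\hat n&=-i\hbar\Big[\rho\Big(y\cdot\partial+\frac d2\Big)+\sigma\rho'\Big]\,.
\end{align*}

As a check, we expand the classical representation (\ref{main}) through fourth order in the parameters:
\begin{align*}
x_\mu={}&y_\mu+\alpha\beta\,(z\,y_\mu+y^2\xi_\mu)+\beta^2z\,\xi_\mu
+4\alpha^3\beta\,y^2z\,y_\mu\\
&+\alpha^2\beta^2\,(2z^2y_\mu+3y^2z\,\xi_\mu)+\dots\,,\\
p_\mu={}&\xi_\mu+\alpha^2z\,y_\mu-\alpha\beta\,z\,\xi_\mu-\alpha^3\beta\,(2z^2y_\mu+3y^2z\,\xi_\mu)+\dots\,.
\end{align*}
In the notation of \cite{MM1}, the nonzero coefficients are $a_1=a_3=a_4=b_3=1$, $b_1=-1$, $c_1=4$, $c_3=2$, $c_9=3$, $d_4=-3$ and $d_8=-2$. They satisfy the second- and fourth-order conditions derived in Sec.~5 of that paper.

\end{document}
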